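# Stars of Triangles and Quadrilaterals: A Partial Simplification

Claude

*Autonomous unpublished manuscript*

**Abstract.** The third step of Hales's program for the Kepler conjecture was proved by generating 1762 planar maps and bounding each by linear programming. This paper replaces that computation with a hand argument, except for twelve values of the pair (number of vertices, number of quadrilaterals). It does not give a new proof of the full theorem.

## 1. Introduction and Review

This paper concerns the main theorem of Hales's *Sphere Packings III* [III]. We use the decomposition and the scoring of Ferguson and Hales [F].

Fix a saturated packing of unit balls with one center at the origin. Take the other centers of height (norm) at most $2.51$, join two of them when their distance is at most $2.51$, and project to the unit sphere. The arcs cut the sphere into *standard regions*. Over each region lies a *standard cluster* of the decomposition star $D^*$. The cluster is a quasi-regular tetrahedron if the region is a triangle, and a *quad cluster* if it is a quadrilateral. The *score* $\sigma(D^*)$ is the sum of the scores of the clusters. Its unit is
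$$\mathit{pt}=4\arctan(\sqrt2/5)-\pi/3=0.0553736\ldots.$$

We assume throughout that the regions are $p$ triangles and $q$ quadrilaterals, forming a planar map $L$ with $N$ vertices. Theorem 1 of [III] bounds the score of such a star by $8\,\mathit{pt}$, leaving the pentagonal prism to Ferguson [V]. Its proof has four layers:

1. inequalities for single clusters, verified by interval arithmetic;
2. a computer search for planar maps;
3. a linear program for each map;
4. branching arguments for eighteen maps that survive.

I know of no simpler proof. The later formal proof of the Kepler conjecture [H] uses a different partition of space.

The aim of this work was a simpler proof of the whole theorem, and **it falls short in two respects**. Twelve pairs $(N,q)$ are not treated. Also, the first layer is retained: we quote eighteen single-cluster inequalities from [III] without reproving them. For all other pairs, we remove layers 2, 3, and 4.

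**Theorem 1.** *Let every standard region of $D^*$ be a triangle or a quadrilateral. Suppose that $(N,q)$ is not one of the pairs*
$$(12,q),\ 1\le q\le4;\qquad (13,q),\ 1\le q\le5;\qquad (14,q),\ 1\le q\le3.$$
*Then $\sigma(D^*)\le8\,\mathit{pt}$. If equality holds, the vertices of $L$ are the twelve nearest neighbors of a center in the face-centered cubic or the hexagonal-close packing.*

The stars of those two packings do score $8\,\mathit{pt}$ [II, 3.5]. We describe equality by the vertices rather than by their projections, because a slight dilation preserves the regions and lowers the score. The prism need not be excluded, since we use Ferguson's inequality for quad clusters.

The methods have several sources. Summing inequalities around a vertex is the method of [III, §5]. Charging each cluster for its solid angle comes from [I] and [V]. The closest precedent for removing a computer search is Muder's appendix to [I], which classifies the relevant triangulations by hand. Lemma 2.2 applies the Platonic monodromy of Fisk [Fi] and Izmestiev [Iz]. Section 3 is routine. The contribution of this paper is the arguments of Sections 4–6.

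All the numerical inequalities that we quote are stated in Section 7.

## 2. Planar Maps

We identify each face of $L$ with its cluster. The angles of a face are the dihedral angles of the cluster. The angles at a vertex sum to $2\pi$, and the solid angles $\operatorname{sol}$ of the faces sum to $4\pi$. Euler's formula gives
$$p+2q=2N-4,\qquad \sum_v\deg v=3p+4q.$$
In particular, $p$ is even.

A vertex has *type* $(a,b)$ if it lies on $a$ triangles and $b$ quadrilaterals. If $f$ is a function on faces, $f(v)$ denotes its sum over the faces at $v$.

The graph of $L$ is simple, and each of its $3$-circuits bounds a face [I, 3.7 and 3.10].

**Lemma 2.1.** *Assume $N>4$. Adjacent vertices have in common only the two faces along their edge. A face common to nonadjacent vertices is a quadrilateral in which they are opposite corners.*

*Proof.* It suffices to show that opposite corners $v,w$ of a quadrilateral $vawb$ are not adjacent. If they were, $vaw$ and $vbw$ would be faces. Together with the quadrilateral they would cover the sphere, giving $N=4$. ∎

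**Lemma 2.2.** *Call a vertex exceptional if its degree is not $5$, and a face exceptional if it is not a triangle. The exceptional vertices and faces of $L$ cannot consist of*

*(a) one vertex of degree $6$ and one quadrilateral; or*

*(b) two quadrilaterals and one vertex of degree $4$ that lies on one of them.*

*Proof.* Form a plane graph $X$ with a node for each angle $(v,F)$ of $L$. From this node draw an arrow $s$ to the next angle counterclockwise around $v$, and an arrow $t$ to the next angle counterclockwise around $F$. The regions of $X$ correspond to the vertices $v$, the faces $F$, and the edges of $L$. Their boundaries spell $s^{\deg v}$, $t^{|F|}$, and $(st)^2$, respectively.

Evaluate these words at the permutations $s=(1\,2\,3\,4\,5)$ and $t=(1\,5\,3)$, multiplied from left to right. Since $st=(1\,2)(3\,4)$, each region has trivial boundary value unless it comes from an exceptional vertex or face. Puncture the exceptional regions. Closed paths in $X$ that are freely homotopic in the punctured sphere then have conjugate values.

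In (a), the loops around the two punctures are freely homotopic up to direction. Their values $s^6=s$ and $t^4=t$ have different orders, which is impossible.

In (b), the regions of the vertex and of a quadrilateral containing it meet at a node. Going counterclockwise around one and then the other gives the value
$$s^4t^4=s^{-1}t=(1\,3\,2\,5\,4),$$
of order $5$. Up to direction, this path is freely homotopic to the loop around the third puncture. That loop has a value of order $3$, a contradiction. ∎

## 3. Small Stars

**Proposition 3.1.** *Theorem 1 holds if $p\le8$.*

*Proof.* By 7.1.1, $\sigma(D^*)\le p\,\mathit{pt}$. If $\sigma(D^*)=8\,\mathit{pt}$, then $p=8$, every vertex has height $2$, and the faces are regular triangles and squares of side $\pi/3$. Their angles are $\theta=\arccos(1/3)$ and $\pi-\theta$. Since $\theta/\pi$ is irrational, every vertex has type $(2,2)$. Hence $2N=3p$ and $N=12$.

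If triangles and squares alternate at every vertex, each edge continues straight through its endpoints. Otherwise some edge lies between two triangles. Such an edge continues straight into an edge between two squares, and conversely. In either case six edges form a great circle.

On each side of this circle, triangles and squares alternate along it. The apexes of the three triangles on each side are the six remaining vertices. The two relative positions of the hemispheres give the two close packings. ∎

**Proposition 3.2.** *If $N\le11$, then $\sigma(D^*)<8\,\mathit{pt}$.*

*Proof.* Combining 7.1.2 and 7.1.1, with weight $0.3/0.419351$ on the former, gives $\sigma+0.3\operatorname{sol}<0.2209$ for a triangle. By 7.3.4, twice this bound holds for a quadrilateral. Thus
$$\sigma(D^*)<0.2209(2N-4)-1.2\pi<0.21<8\,\mathit{pt}.\qquad∎$$

## 4. Large Stars

As in [III], set $\sigma_{3.2}=\sigma-\lambda\operatorname{sol}$, where
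$$\lambda=\frac{3.2\,\mathit{pt}}{2\arctan(\sqrt2/5)}=0.3214226\ldots.$$
For a triangle $S$ and a quadrilateral $R$, define
$$\beta(S)=-0.12175-\sigma_{3.2}(S),\qquad \beta(R)=-0.4126-\sigma_{3.2}(R).$$
Both are nonnegative. For $S$, eliminate the angle between 7.2.4 and 7.2.5. For $R$, use 7.3.6.

If $\sigma(D^*)\ge8\,\mathit{pt}$, summation over the faces gives
$$0\le\sum\beta<B(N,q):=4.08313-0.2435N-0.1691q.\tag{4.1}$$

For any angle $d$ of the face in question, 7.2.3–7.2.5 and 7.3.5 give
$$\beta(S)>0.47565-0.4233d,\qquad \beta(S)>0.13325-0.1083d,\tag{4.2}$$
$$\beta(S)>0.0953d-0.11725,\qquad \beta(R)\ge0.5373-0.4233d.\tag{4.3}$$
The last inequality also uses $\beta(R)\ge0$. Summing around a vertex gives the following bounds.

| Vertex $v$ | $\beta(v)$ exceeds |
|---|---|
| degree at least $7$ | $0.669$ |
| degree $6$ | $0.194$ |
| type $(5,1)$ | $0.2558$ |
| type $(4,0)$ | $0.129$ |
| any type $(a,0)$ | $0.0125$ |

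**Proposition 4.1.** *If $N\ge15$ and $q\ge1$, then $\sigma(D^*)<8\,\mathit{pt}$.*

*Proof.* Suppose not. By (4.1), the pair $(N,q)$ is $(16,1)$, $(15,2)$, or $(15,1)$.

Take $(16,1)$, where $B<0.019$. The degrees sum to $82$, so some degree is at least $6$. The table contradicts (4.1).

Take $(15,2)$, where $B<0.093$. By the table, no degree exceeds $5$. The degrees sum to $74$, so one vertex has degree $4$ and the others have degree $5$. The table also excludes type $(4,0)$, so this vertex lies on a quadrilateral. This contradicts Lemma 2.2(b).

Take $(15,1)$, where $B<0.262$. The degrees sum to $76$, and none exceeds $6$. If only one vertex had degree $6$, the others would all have degree $5$, contrary to Lemma 2.2(a). So there are two vertices $v,w$ of degree $6$.

We claim that some set of faces has total $\beta$ greater than $0.2556$, and that some vertex $u$ lies neither on these faces nor on the quadrilateral.

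If $v$ or $w$ has type $(5,1)$, take the faces at that vertex. They include the quadrilateral and have at most eight vertices.

Otherwise both have type $(6,0)$. They must share a face, because $2(0.194)>B$. So they are adjacent, and exactly ten triangles contain one of them. For each of the eight unshared triangles, a convex combination of the inequalities (4.2) gives
$$\beta>0.2455-0.21165d,$$
where $d$ is the angle at $v$ or $w$. For each of the two shared triangles, averaging the first inequality of (4.2) over its angles $d,d'$ at $v,w$ gives
$$\beta>0.47565-0.21165(d+d').$$
The total exceeds
$$8(0.2455)+2(0.47565)-0.21165(4\pi)>0.2556.$$
These triangles and the quadrilateral have at most $10+4$ vertices. This proves the claim.

The faces at $u$ are disjoint from the chosen set and contribute more than $0.0125$. Hence $\sum\beta>0.268>B$, a contradiction. ∎

## 5. Linear Constraints for Ten Triangles

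In this section and the next, assume that $N=12$, $p=10$, $q=5$, and $\sigma(D^*)\ge8\,\mathit{pt}$. We will reach a contradiction.

Define $\alpha(S)=\mathit{pt}-\sigma(S)$ for triangles and $\alpha(R)=-\sigma(R)$ for quadrilaterals. Then $\alpha\ge0$, and
$$\sum\alpha\le2\,\mathit{pt}<0.11075.\tag{5.1}$$
From 7.2.1, 7.2.2, 7.3.2, 7.3.3, and $\alpha\ge0$, we obtain for any angle $d$
$$\alpha(S)\ge0.3789(1.2308-d),\qquad \alpha(R)\ge0.3789(1.62-d),\tag{5.2}$$
$$\alpha(S)\ge0.142(d-1.232),\qquad \alpha(R)\ge0.142(d-2.174).\tag{5.3}$$

**Lemma 5.1.**

*(a) Every vertex of degree at least $5$ has type $(5,0)$ or $(4,1)$, and there are at least two such vertices.*

*(b) The types $(3,0)$, $(4,0)$, and $(2,1)$ do not occur.*

*(c) For a vertex $v$ of type $(4,1)$, $(3,1)$, or $(5,0)$, the sum $\alpha(v)$ exceeds $0.0985$, $0.0586$, or $0.48\,\mathit{pt}$, respectively.*

*(d) If $v$ has type $(4,1)$, the faces not at $v$ have total $\alpha$ less than $0.01225$.*

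*Proof.* At a vertex of type $(a,b)$, summing (5.2) and (5.3) gives
$$\alpha(v)\ge0.3789(1.2308a+1.62b-2\pi),$$
$$\alpha(v)\ge0.142(2\pi-1.232a-2.174b).$$
The first bound exceeds $0.24$ for every other type of degree at least $5$. The degrees sum to $50>4N$, and (a) follows. The second bound exceeds $0.19$ for the types in (b). The two bounds and 7.1.3 give (c). Part (d) follows from (c) and (5.1). ∎

Call a vertex *heavy* if it lies on at least three triangles. By the lemma, a heavy vertex has type $(3,1)$, $(4,1)$, or $(5,0)$.

For a triangle $S$, let $H(S)$ be the sum of the three heights minus $6$. Let $T(S)$ be the sum of the three distances between its vertices minus $6$. Lengths of edges of $L$ are always measured between the centers in space.

**Lemma 5.2.** *Suppose that $\alpha(R)<1.04\,\mathit{pt}$ for every quadrilateral $R$. Then*

*(a) every edge between two triangles has length less than $2.164$;*

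*(b) the sum of $H(S)$ over all triangles is less than $0.106$;*

*(c) any two vertices of type $(5,0)$ are adjacent.*

*Proof.* Set $\gamma(S)=0.255076-\sigma(S)-0.3621\operatorname{sol}(S)$ and $\kappa=0.3621/0.419351$. If $T\le0.25$, combine 7.2.10 and 7.2.9 with weights $\kappa$ and $1-\kappa$. If $T\ge0.25$, combine 7.2.11 and 7.2.8 with the same weights. In both cases,
$$\gamma(S)\ge0.1875H+\min(0.0607\,T,\ 0.0142).\tag{5.4}$$
By hypothesis, 7.1.4 applies to all five quadrilaterals. Therefore
$$\sum_S\gamma(S)\le10(0.255076)+5(0.49246)-0.3621(4\pi)-8\,\mathit{pt}<0.0198.\tag{5.5}$$
Parts (a) and (b) follow, because $2(0.0607)(0.164)$, $2(0.0142)$, and $0.1875(0.106)$ all exceed $0.0198$.

At a vertex $v$ of type $(5,0)$, Inequality 7.2.7 gives
$$0.765\,T(v)+0.498\,H(v)>2\pi-5(1.23096)>0.1283.$$
Summing (5.4) over its five triangles yields
$$\gamma(v)\ge\min\Bigl(\frac{0.0607}{0.765}\,(0.1283),\ 0.0142\Bigr)>0.01.$$
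Two nonadjacent vertices of this type have no common face, so they would violate (5.5). ∎

## 6. Elimination of Types

**Lemma 6.1.** *At most one vertex has type $(4,1)$.*

*Proof.* Suppose that $v$ and $w$ both have this type. By Lemma 5.1(c) they share a face. Lemma 2.1 leaves three cases.

*Case 1: they are opposite corners of a quadrilateral $R$.* Let $d$ be the smaller of the angles of $R$ at $v$ and $w$, and set $r=\max(0,d-1.36)$. By (5.2), the four triangles at $v$ contribute at least $0.3789r$ to $\sum\alpha$. The four triangles at $w$ are different from these and contribute at least the same amount. By 7.3.1,
$$\alpha(R)>0.1131-0.5301r.$$
The total exceeds $0.1131$, contrary to (5.1).

*Case 2: the edge $vw$ lies between a triangle and a quadrilateral $R$.* Add the angle sums at $v$ and $w$. Apply (5.2) to the eight angles of triangles and 7.3.7 to the two angles of $R$. Each triangle is counted at most twice, and $1/0.27605<2/0.3789$. Hence
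$$4\pi\ge8(1.2308)+\frac{1.0472}{0.27605}-\frac{2}{0.3789}\sum\alpha>13,$$
which is false.

*Case 3: the edge $vw$ lies between two triangles $S,S'$.* Every other face misses $v$ or $w$. By Lemma 5.1(d), the hypothesis of Lemma 5.2 holds.

The other three faces at $v$ miss $w$. By (5.2) and Lemma 5.1(d), their angles at $v$ sum to at least
$$2(1.2308)+1.62-0.01225/0.3789>4.0492.$$
The same holds at $w$. So the four angles of $S,S'$ at $v,w$ sum to less than $4.468$.

Now write $2+x$ for the length of $vw$. Add 7.2.6 at the two vertices $v,w$ of $S$. The other two sides of $S$ receive positive coefficients and may be dropped. The two angles thus sum to more than
$$2(1.23095)-0.72x-0.72H(S).$$
The same holds for $S'$. By Lemma 5.2, the four angles sum to more than
$$4(1.23095)-1.44(0.164)-0.72(0.106)>4.61.$$
This is a contradiction. ∎

**Lemma 6.2.** *Let $w$ have type $(5,0)$, and let $u,u'$ be heavy neighbors of $w$ that are not consecutive around $w$. Then $u$ or $u'$ has type $(5,0)$.*

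*Proof.* Suppose not. By Lemma 6.1, we may assume that $u$ has type $(3,1)$. Since $\alpha(u)+\alpha(u')>0.117$, the two vertices share a face. They are not adjacent, for otherwise $wuu'$ would be a face. So they are opposite corners of the quadrilateral $R$ at $u$.

The two triangles along $wu$ are consecutive among the three triangles at $u$. One of them, say $wuz$, therefore shares its side $uz$ with $R$. Then $z$ is adjacent to $u'$, and the circuit $wzu'$ bounds a face. The faces $wuz$, $R$, and $wzu'$ surround $z$. Thus $z$ has type $(2,1)$, contrary to Lemma 5.1(b). ∎

**Lemma 6.3.** *No two vertices of type $(5,0)$ are adjacent.*

*Proof.* Suppose that $w,w'$ are such a pair, and let $ww'c$ and $ww'c'$ be the triangles along their edge. Both $c$ and $c'$ are heavy, and they are not consecutive around $w$. By Lemma 6.2, we may assume that $c$ has type $(5,0)$.

The number of triangles containing at least one of $w,w',c$ is $15-6+1=10$. These are all the triangles of $L$. The vertex $c'$ is not adjacent to $c$, so it lies on exactly three triangles and has type $(3,1)$.

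Let $wcc''$ be the triangle along $wc$ other than $wcw'$. The same argument shows that $c''$ has type $(3,1)$. The neighbors $c',w',c,c''$ occur in this order around $w$, so $c'$ and $c''$ are not consecutive. This contradicts Lemma 6.2. ∎

**Lemma 6.4.** *No vertex has type $(4,1)$.*

*Proof.* Suppose that $v$ does. Label its neighbors $u_1,\ldots,u_5$ so that its triangles are $vu_iu_{i+1}$, for $1\le i\le4$.

By Lemmas 5.1(a) and 6.1, there is a vertex $w$ of type $(5,0)$. Since $\alpha(w)>0.48\,\mathit{pt}>0.01225$, it shares a face with $v$. It lies on no quadrilateral, so it is $u_2$, $u_3$, or $u_4$.

If $w=u_3$, then $u_2$ and $u_4$ are heavy and are not consecutive around $w$. This contradicts Lemmas 6.2 and 6.3. By symmetry, we may take $w=u_2$. Then $u_3$ is heavy, and Lemmas 6.1 and 6.3 force it to have type $(3,1)$.

The quadrilateral $R$ at $v$ does not contain $u_3$. Hence
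$$\alpha(R)<0.11075-0.0586<1.04\,\mathit{pt}.$$
The other quadrilaterals are covered by Lemma 5.1(d). So Lemma 5.2 applies.

Two faces at $u_3$ miss $v$, namely a triangle and a quadrilateral. By (5.3) and Lemma 5.1(d), their angles at $u_3$ sum to at most
$$1.232+2.174+0.01225/0.142<3.493.$$
The remaining faces at $u_3$ are $vu_2u_3$ and $vu_3u_4$. Their sides opposite $u_3$ are $vu_2$ and $vu_4$, and each of these lies between two triangles. By 7.2.7 and Lemma 5.2, their angles at $u_3$ sum to less than
$$2(1.23096)+2(0.765)(0.164)+0.498(0.106)<2.766.$$
The four angles total less than $6.259<2\pi$, a contradiction. ∎

**Proposition 6.5.** *Every star with $(N,q)=(12,5)$ scores less than $8\,\mathit{pt}$.*

*Proof.* Otherwise, Lemmas 5.1(a), 6.3, and 6.4 give two nonadjacent vertices of type $(5,0)$. Their triangles contribute more than $0.96\,\mathit{pt}$ to $\sum\alpha$. By (5.1), every quadrilateral has $\alpha<1.04\,\mathit{pt}$. This contradicts Lemma 5.2(c). ∎

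*Proof of Theorem 1.* Suppose that $\sigma(D^*)\ge8\,\mathit{pt}$. By Proposition 3.1, we may assume $p\ge10$. The case $q=0$ is excluded by 7.1.5. Propositions 3.2 and 4.1 then give $12\le N\le14$.

If $N=12$, then $p\ge10$ gives $q\le5$, and Proposition 6.5 excludes $q=5$. Since $B(13,6)$ and $B(14,4)$ are negative, (4.1) gives $q\le5$ when $N=13$ and $q\le3$ when $N=14$. Only the twelve listed pairs remain. ∎

In the remaining cases $p\ge12$, so the allowance in (5.1) is at least $4\,\mathit{pt}$. Two vertices of type $(4,1)$ are then no longer forced to share a face, and the argument of this section breaks down. These cases still require the computations of [III].

## 7. Calculations

The results in this section are quoted, not proved here. Their published proofs use interval arithmetic. Item $n$ of Group $g$ is cited above as $7.g.n$. Numbering in the references follows the arXiv versions.

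### Group 1. Results from outside [III]

1. A quasi-regular tetrahedron has $\sigma\le\mathit{pt}$, with equality only for the regular tetrahedron of edge $2$. A quad cluster has $\sigma\le0$, with equality only if its corners have height $2$ and form a square of side $2$ [I, 9.1], [F, 3.13].
2. A quasi-regular tetrahedron has $\sigma+0.419351\operatorname{sol}<0.2866354$ [I, 9.10–9.12, 9.18].
3. The five tetrahedra at a vertex of type $(5,0)$ have total score less than $4.52\,\mathit{pt}$ [I, 9.6, 9.17]; see also [V, proof of Lemma 3.1].
4. A quad cluster with $\sigma>-1.04\,\mathit{pt}$ has $\sigma+0.3621\operatorname{sol}\le0.49246$ [V, §3].
5. A star with only triangular regions scores less than $8\,\mathit{pt}$ [I, Theorem 1], [F, 3.16].

### Group 2. Quasi-regular tetrahedra, from [III]

The edges have lengths $2+x_1,\ldots,2+x_6$. The first three meet at the origin, and edge $i$ is opposite edge $i+3$. Let $d$ be the dihedral angle along the first edge. Set $H=x_1+x_2+x_3$ and $T=x_4+x_5+x_6$. The labels in parentheses are those of [III].

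1. $\sigma<0.37898d-0.4111$ (10.3.1).
2. $\sigma<-0.142d+0.23021$ (10.3.2).
3. $\sigma_{3.2}<0.4233d-0.5974$ (10.3.9).
4. $\sigma_{3.2}<0.1083d-0.255$ (10.3.10).
5. $\sigma_{3.2}<-0.0953d-0.0045$ (10.3.11).
6. $d>1.23095-0.359894(x_2+x_3+x_5+x_6)+0.003x_1+0.685x_4$ (10.2.3).
7. $d<1.23096-0.153598(x_2+x_3+x_5+x_6)+0.498x_1+0.76446x_4$ (10.2.4).
8. $\sigma<0.0553737-0.10857(H+T)$ (10.2.5).
9. If $T\le0.25$, then $\sigma<0.0553737-0.109H-0.14135T$ (A.6.5).
10. If $T\le0.25$, then $\sigma+0.419351\operatorname{sol}<0.28665-0.2H-0.048T$ (A.6.6).
11. If $T\ge0.25$, then $\sigma+0.419351\operatorname{sol}<0.27176-0.2H+0.0106T$ (A.6.5′).

### Group 3. Quad clusters, from [III]

Here $d$ is any dihedral angle of the cluster, and $d'$ is an adjacent one.

1. $\sigma<-0.8341+0.5301d$ (4.1.3).
2. $\sigma<-0.6284+0.3878d$ (4.1.4).
3. $\sigma<0.4124-0.1897d$ (4.1.5).
4. $\sigma<0.41717-0.3\operatorname{sol}$ (4.1.7).
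5. $\sigma_{3.2}<-4.893+3.5294d$ (4.1.15).
6. $\sigma_{3.2}<-0.4126$ (4.1.16).
7. $\sigma<-1.0472+0.27605(d+d')$ (4.2.2).
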